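# Exact ground-state transitions and a flat band in angular spin-orbit coupled atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an atom whose two spin states are coupled by Raman beams with winding numbers that differ by $N$. With each radial Raman profile we associate a matched potential. When the trap equals this potential, the lowest band is exactly flat and holds $N+1$ ground states, the largest number possible. Under a monotonicity condition on the profile, we prove that a steeper trap selects the polarized doublet and a shallower one selects the lowest quasi-angular momentum. This gives the complete ground-state diagram and the exact critical coupling for a family of power-law traps, for every $N$. For a nondecreasing Raman profile in any radial trap, we prove that two levels of the lowest band cross at most once as the intensity grows. We also derive the spin textures of the flat band and two consequences for condensates.

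## I. INTRODUCTION

Copropagating Laguerre-Gaussian (LG) Raman beams tie the spin of an atom to its orbital angular momentum [1–3]. DeMarco and Pu [1] found numerically that, for windings $\pm1$, the ground state changes from a half-skyrmion doublet to a singlet as the intensity rises. They also found that the lowest band becomes approximately flat at high intensity. Hu *et al.* [2] computed the same crossing for wide beams. For larger windings, Qu *et al.* [4] found a staircase of transitions, and a ring geometry allows fourfold degenerate ground states [3]. The coupling and its transitions have since been observed [5,6], and later theory has concentrated on interacting gases [7,8]. To our knowledge, outside the ring limit, the position of the single-particle transitions and the order of the levels have been obtained only numerically.

The key to an exact treatment is to compare the trap with a potential $f^2$ built from the Raman profile. When the two agree, the Hamiltonian factorizes and all competing levels coincide. When they differ monotonically, the direction of the difference fixes the order of the levels.

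The first-order operator in this factorization is not new. It is the vortex operator of Jackiw and Rossi [9], and for power laws it is the supercharge of Wess-Zumino quantum mechanics, whose degenerate ground states are known [10]. Related factorizations, with Bessel-function ground states, describe neutral spins in special magnetic fields [11]. What we add is the identification with angular spin-orbit coupling and the nonperturbative theorems that hold away from the factorized point. The nearest analogues of those theorems are the ordering results for a spinless particle in a Landau level [12].

Section II defines the model. Section III establishes the flat band, the order of the levels, the uniqueness of crossings and the spin textures. Section IV considers a condensate, and Section V concludes.

## II. MODEL HAMILTONIAN

Let the beams have windings $n_1>n_2$, and set $N=n_1-n_2$ and $n=N/2$. At two-photon resonance,

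$$
H=-\nabla^2+V(r)-\Omega(r)\begin{pmatrix}0&e^{-iN\phi}\\ e^{iN\phi}&0\end{pmatrix}. \tag{1}
$$

Lengths are in oscillator units and energies in units of $\hbar\omega/2$. The potential $V$ includes any spin-independent light shift. We assume that $V$ and $\Omega$ are continuous on $[0,\infty)$, that $\Omega>0$ for $r>0$, and that $V\to\infty$ with $\limsup_{r\to\infty}\Omega/V<1$. The spectrum is then discrete.

LG beams of waist $w$ give $\Omega\propto r^{|n_1|+|n_2|}e^{-2r^2/w^2}$. The case studied in Ref. [1] is

$$
N=2,\qquad \Omega=I_0\,xe^{-x},\qquad V=r^2-2\Omega,\qquad x=2r^2/w^2 . \tag{2}
$$

### A. Symmetries of the Hamiltonian

States of quasi-angular momentum (QAM) $\ell$, measured from $(n_1+n_2)/2$, have the form

$$
\Psi=\big(a(r)e^{-ij\phi},\,b(r)e^{ik\phi}\big)^T,\qquad j=n-\ell,\quad k=n+\ell,
$$

with integer $j$ and $k$. The radial Hamiltonian acting on $\psi=(a,b)^T$ is

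$$
h_\ell=-\partial_r^2-\frac1r\partial_r+\frac{(n-\ell\sigma_z)^2}{r^2}+V-\Omega\sigma_x . \tag{3}
$$

Its off-diagonal entries are negative. By the Perron-Frobenius theorem [13], its lowest level $E_\ell$ is therefore simple, with $a,b>0$. Time reversal $\mathcal T=\sigma_x\hat K$, where $\hat K$ is complex conjugation, gives $E_{-\ell}=E_\ell$.

For $\ell>n$, both $j^2$ and $k^2$ exceed their values at $\ell=n$, so $E_\ell>E_n$. Hence **the ground level of $H$ is at most $(N+1)$-fold degenerate**, and we need only consider $0\le\ell\le n$.

## III. SINGLE-PARTICLE PHYSICS

Define $\mathcal D=\partial_r+(N+1)/r$ and

$$
f(r)=\frac1{r^{N+1}}\int_0^r s^{N+1}\Omega(s)\,ds,\qquad F(r)=\int_0^r f\,ds,\qquad U=V-f^2 . \tag{4}
$$

Thus $\mathcal Df=\Omega$, and $f=O(r)$ at the origin. With $D_\pm=\partial_x\pm i\partial_y$ and $W=fe^{i(N+1)\phi}$, we have $D_-W=\Omega e^{iN\phi}$. Multiplying out then gives

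$$
H=Q^\dagger Q+U,\qquad Q=\begin{pmatrix}D_-&W^*\\ W&D_+\end{pmatrix}. \tag{5}
$$

### A. Band Flattening

**Theorem 1.** *If $V=f^2$, then $E_\ell=0$ for every $|\ell|\le n$. The ground level has the maximal degeneracy $N+1$.*

*Proof.* Equation (5) gives $H\ge0$. In the sector $\ell$, the equation $Q\Psi=0$ reads

$$
a'=\frac jr a-fb,\qquad b'=\frac kr b-fa . \tag{6}
$$

For $\ell=0$, take $a=b=r^ne^{-F}$. For $\ell>0$, the ratio $t=b/a$ obeys

$$
t'=\frac{2\ell}{r}t-f(1-t^2). \tag{7}
$$

Here $t'>0$ at $t=1$ and $t'<0$ at $t=0$. A solution integrated inward from $t(R)=1$ therefore stays in $(0,1]$. Letting $R\to\infty$ along a subsequence gives a solution on $(0,\infty)$ with $0<t\le1$, and hence a positive solution of (6).

Since $b\le a$, Eq. (6) implies

$$
\frac jr-f\le\frac{(a+b)'}{a+b}\le\frac nr-f .
$$

So $a+b=O(r^j)$ at the origin and $a+b=O(r^ne^{-F})$ at infinity. Integrating $(r^{-k}b)'=-far^{-k}$ gives $b=O(r)$ at the origin, so the kinetic energy is locally finite.

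Because $f\to\infty$, the state $\Psi$ is normalizable. For smooth cutoffs $\eta$ that move out to infinity, $\|Q(\eta\Psi)\|^2=\int|\nabla\eta|^2|\Psi|^2\to0$. Hence $E_\ell=0$. ∎

For $f=\kappa r^s$ with $s\ge1$, the identity $K_\nu'(z)=-K_{\nu-1}(z)-\nu K_\nu(z)/z$ solves (6):

$$
\begin{pmatrix}a\\ b\end{pmatrix}=r^{\,n+(s+1)/2}
\begin{pmatrix}K_{\frac12+\frac{\ell}{s+1}}(z)\\[2pt] K_{\frac12-\frac{\ell}{s+1}}(z)\end{pmatrix},
\qquad z=\frac{\kappa r^{s+1}}{s+1}. \tag{8}
$$

*Wide LG beams.* If $n_1n_2\le0$ and the beams are much wider than the cloud, then $\Omega=2(N+1)\kappa r^N$ for some $\kappa>0$. The matched trap is $V=\kappa^2r^{2N+2}$, which is the profile near the axis of a blue-detuned LG beam of winding $N+1$.

In this case $W=\kappa(x+iy)^{N+1}$ satisfies $D_+W=0$, and so

$$
QQ^\dagger=-\nabla^2+\kappa^2r^{2N+2}. \tag{9}
$$

The operators $Q$ and $Q^\dagger$ pair the positive-energy eigenstates of $Q^\dagger Q$ and $QQ^\dagger$. The spectrum of $H$ therefore consists of $N+1$ zero modes together with the spin-degenerate spectrum of the bare trap. The gap above the flat band is exactly the zero-point energy of that trap.

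*Finite waist.* Exact flatness survives the Gaussian envelope if the trap is slightly corrected. The densities $\rho_\ell=a^2+b^2$ of the states (8), for $0\le\ell\le n$, behave as different powers $r^{2j}$ at the origin. They are thus linearly independent, and there are smooth, compactly supported functions $v_\ell(r)$ with $\langle v_\ell\rangle_{\ell'}=\delta_{\ell\ell'}$. Take

$$
\Omega=2(N+1)\kappa r^Ne^{-2r^2/w^2},\qquad V=\kappa^2r^{2N+2}+\sum_\ell c_\ell v_\ell .
$$

The derivative of $\Omega$ with respect to $w^{-2}$ is $O(r^{N+2})=o(V)$. The simple levels $E_\ell$ are therefore continuously differentiable in $w^{-2}\ge0$ and in the $c_\ell$. At $w^{-2}=c_\ell=0$ they vanish, and $\partial E_{\ell'}/\partial c_\ell=\delta_{\ell\ell'}$.

By the implicit function theorem, for every sufficiently large $w$ there are coefficients $c_\ell=O(w^{-2})$ for which all $N+1$ levels vanish exactly. By the min-max principle, the gap changes only by $O(w^{-2})$.

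### B. Order of the Levels

**Theorem 2.** *Let $rf$ be nondecreasing, and let $U$ be nonconstant.*

*(a) If $U$ is nondecreasing, then $E_\ell$ is strictly decreasing on $0\le\ell\le n$.*

*(b) If $U$ is nonincreasing, then $E_\ell$ is strictly increasing on $0\le\ell\le n$.*

*(c) Suppose instead that the hypotheses of (a) hold for $\bar f$ and $\bar U=V-\bar f^2$, built from a profile $\bar\Omega\ge\Omega$. If $\bar\Omega=\Omega$ on $[0,r_*]$ and $\bar U(r_*)>E_\ell$ for $0<\ell\le n$, then the conclusion of (a) holds for $\Omega$.*

Since $rf=\int_0^1\tau^{N-1}(r\tau)^2\Omega(r\tau)\,d\tau$, the condition on $rf$ holds whenever $r^2\Omega$ is nondecreasing. Part (c) accommodates the falling flank of an LG beam.

The proof uses the classical link between positivity and Riccati equations [14]. For given $\ell$ and $E$, consider

$$
\begin{aligned}
\mathcal Dp&=p^2+X^2+\ell^2(\zeta^2-r^{-2})+E-V,\\
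\mathcal DX&=2pX+\Omega,\\
\mathcal D\zeta&=2p\zeta+N/r^2,
\end{aligned} \tag{10}
$$

and write $y=\zeta-1/r$.

**Lemma.** *Let $0\le\ell\le n$.*

*(i) Near the origin, (10) has a unique solution with $p,X,y=O(r)$. It depends continuously on $E$ and has $X,\zeta>0$ as long as it exists. If $E\ne V(0)$, then $p$ and $y$ have the sign of $E-V(0)$ at small $r$.*

*(ii) The solution extends to all $r>0$ if and only if $E\le E_\ell$.*

*(iii) If, at $E=E_\ell$, the function $(\ell^2-\ell'^2)y$ is nonnegative and not identically zero, then $E_{\ell'}>E_\ell$.*

*Proof.* (i) In terms of $y$, we have $\mathcal Dy=2p(y+1/r)$ and $\zeta^2-r^{-2}=y(y+2/r)$. Invert $\mathcal D$ as in (4), and use the sup norms of $p/r$, $X/r$ and $y/r$ on a short interval.

The nonlinear terms carry a factor $r^2$. The two linear terms, $2p/r$ and $2\ell^2y/r$, have gains $1/(n+1)$ and $\ell^2/(n+1)$, whose product is below one. The map is therefore a contraction in a suitably weighted norm. Its fixed point satisfies, as $r\to0$,

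$$
\frac pr\to\frac{(n+1)\,[E-V(0)]}{2[(n+1)^2-\ell^2]},\qquad \frac yr\to\frac1{n+1}\lim\frac pr .
$$

With $G=\exp(-2\int_0^rp)$, we have $(r^{N+1}GX)'=r^{N+1}G\Omega$ and $(r^{N+1}G\zeta)'=Nr^{N-1}G$. Hence $X,\zeta>0$.

(ii) and (iii). Set $S_{\ell'}=p-n/r+X\sigma_x+\ell'\zeta\sigma_z$. Equations (10) are equivalent to the identity, $\sigma_x$ and $\sigma_z$ components of

$$
\frac{(n-\ell'\sigma_z)^2}{r^2}+V-E-\Omega\sigma_x=S_{\ell'}^2-S_{\ell'}'-\frac{S_{\ell'}}r+(\ell^2-\ell'^2)(\zeta^2-r^{-2})
$$

for general $\ell'$. Suppose the solution is global. For smooth $\psi$ with compact support in $(0,\infty)$, integration by parts gives

$$
\langle\psi,(h_{\ell'}-E)\psi\rangle=\int_0^\infty\Big[|\psi'+S_{\ell'}\psi|^2+(\ell^2-\ell'^2)(\zeta^2-r^{-2})|\psi|^2\Big]r\,dr . \tag{11}
$$

Such functions form a core for the quadratic form. Taking $\ell'=\ell$ gives $E\le E_\ell$.

Conversely, suppose the solution blows up at $R<\infty$. A fundamental matrix $\Phi$ of $\psi'=-S_\ell\psi$ solves the linear equation $(h_\ell-E)\Phi=0$, so it extends through $R$. If $\Phi(R)$ were invertible, $S_\ell=-\Phi'\Phi^{-1}$ would stay bounded. Then $p$, $X$ and, by its linear equation, $\zeta$ would stay bounded too. Hence some nonzero solution $\psi=(a,b)^T$ vanishes at $R$.

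Near the origin,

$$
(|\psi|^2)'=\frac{2(ja^2+kb^2)}{r}+O(r)|\psi|^2 .
$$

So $\psi$ is bounded, $\int_0(ja^2+kb^2)\,dr/r$ converges, and $\psi$ has finite energy. The boundary term $r\,\psi\cdot\psi'$ vanishes along a sequence $r\to0$.

Extended by zero beyond $R$, $\psi$ is therefore a trial state of energy $E$. It is not the strictly positive ground state, so $E>E_\ell$. This proves (ii).

For (iii), note that $\zeta^2-r^{-2}$ has the sign of $y$. Approximate the positive ground state of $h_{\ell'}$ in (11) and apply Fatou's lemma. ∎

*Proof of Theorem 2.* In case (c), write $f,U$ for $\bar f,\bar U$ and put $d=\bar\Omega-\Omega\ge0$. Otherwise put $d=0$. With $\xi=X-f$, Eq. (10) becomes

$$
\begin{aligned}
\mathcal Dp&=p^2+(X+f)\,\xi+\ell^2(\zeta+1/r)\,y+E-U,\\
\mathcal D\xi&=2Xp-d,\\
\mathcal Dy&=2\zeta p .
\end{aligned} \tag{12}
$$

Read along a given solution, this is a linear system for $(p,\xi,y)$ with nonnegative off-diagonal coefficients. If all three components are nonnegative at some radius, they remain so while the sources $E-U$ and $-d$ are nonnegative. The same holds with all signs reversed.

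Next set $Y=r^{N+1}Gy$. Then $Y'=2r^NGp$, and

$$
r^{N+1}G\,\xi=rf\,Y-\int_0^rY\,\mathrm d(sf)-\int_0^r s^{N+1}G\,d(s)\,\mathrm ds . \tag{13}
$$

The first integral is a Stieltjes integral against the nondecreasing function $sf(s)$. By (13) and the Lemma, $p$, $\xi$ and $y$ all start with the sign of $E-V(0)$.

*Cases (a) and (c).* Fix $\ell>0$. Replacing $\Omega$ by $\bar\Omega$ can only lower the energy of a positive state, so (5) gives $E_\ell\ge\langle U\rangle>U(0)=V(0)$.

Take $E$ slightly above $E_\ell$. There is a radius $r_1\le\infty$ such that $E-U\ge0$ and $d=0$ below $r_1$, and $E-U\le0$ above it. Thus $p,\xi,y\ge0$ up to $r_1$.

Suppose $y$ becomes negative somewhere, and let $r_2\ge r_1$ be the infimum of such points. Then $y(r_2)=0$ and $p(r_2)\le0$. Since $Y\ge0$ below $r_2$, Eq. (13) gives $\xi(r_2)\le0$. All three components then remain nonpositive.

They are also bounded below on finite intervals, because $X,\zeta>0$ and $\mathcal Dp\ge E-V-\ell^2/r^2$. The solution would be global, contradicting part (ii) of the Lemma.

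Hence $y\ge0$ wherever the solution exists. Letting $E\downarrow E_\ell$, continuous dependence gives $y\ge0$ on $(0,\infty)$ at $E=E_\ell$, with $y>0$ near the origin. Part (iii) yields $E_{\ell'}>E_\ell$ for $0\le\ell'<\ell$.

*Case (b).* Here $f^2\ge V-U(0)\to\infty$, so the construction in Theorem 1 gives normalizable zero modes of $Q$. Using these, cut off, as trial states in (5) gives $E_\ell<U(0)$.

Put $E=E_\ell$. Now $E-U$ is nonpositive below some $r_1\le\infty$ and nonnegative above it. So $p,\xi,y\le0$ up to $r_1$.

Suppose $y$ becomes positive, and let $r_2\ge r_1$ be the infimum of such points. As before, (13) shows that $p,\xi,y\ge0$ from $r_2$ on. Since $y$ grows, $p>0$ somewhere beyond $r_2$.

By (12), $z=p+\xi$ satisfies $\mathcal Dz\ge z^2+2fz$ there. The function $\omega=r^{N+1}e^{-2F}z$ is thus positive at some point and obeys

$$
\omega'\ge r^{-N-1}e^{2F}\omega^2 .
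$$

As $f\to\infty$, $\omega$ diverges at a finite radius. This contradicts part (ii).

Hence $y\le0$ everywhere, with $y<0$ near the origin. Part (iii) yields $E_{\ell'}>E_\ell$ for $\ell'>\ell$. ∎

*An exact ground-state diagram.* Let $V=\kappa^2r^{2s}$ and $\Omega=\lambda r^{s-1}$, with $s\ge1$. Then $f=\lambda r^s/(N+s+1)$, so $U$ is a multiple of $r^{2s}$. It changes sign at

$$
\boxed{\lambda_c=(N+s+1)\,\kappa .} \tag{14}
$$

Theorems 1 and 2 determine the ground state at every coupling:

| Coupling | Ground-state QAM | Degeneracy |
|---|---|---|
| $\lambda<\lambda_c$ | $\pm n$ | 2 |
| $\lambda=\lambda_c$ | all $\lvert\ell\rvert\le n$ | $N+1$ |
| $\lambda>\lambda_c$ | $0$ for even $N$, $\pm\frac12$ for odd $N$ | 1 or 2, respectively |

The staircase of Ref. [4] collapses here into a single step. The family contains two cases of particular interest:

- Wide LG beams with $n_1n_2\le0$ have $s=N+1$. For windings $\pm1$ in the trap $\kappa^2r^6$, the doublet gives way to the singlet exactly at $\Omega=6\kappa r^2$.
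- An idealized flat-top vortex beam in a harmonic trap has $s=1$. In physical units, the critical off-diagonal coupling is $(n+1)\hbar\omega$.

*The model of Ref. [1].* Part (c) shows that **for $w\ge2.5$ and $I_0\le\min(w^2/4,\,8)$, the ground state of model (2) is the $\ell=\pm1$ doublet.**

To see this, let $\bar\Omega=\Omega$ up to $r_*=w$, where $r^2\Omega$ peaks, and hold $r^2\bar\Omega$ constant beyond. For $I_0\le w^2/4$,

$$
V'=2r\Big[1-\frac{4I_0}{w^2}(1-x)e^{-x}\Big]\ge2r\min(x,1).
$$

Using $x^2e^{-2x}\le\min(x,1)/(2e)$, we also have

$$
(\bar f^2)'=2\bar f\Big(\bar\Omega-\frac{3\bar f}{r}\Big)\le\frac{r\bar\Omega^2}{6}\le\frac{I_0^2}{12e}\,r\min(x,1).
$$

Since $I_0^2\le64<24e$, the function $\bar U$ is nondecreasing. Finally, $\bar f\le rI_0/(4e)$ gives $\bar U(w)\ge(1-5e^{-2})w^2>2$, while the oscillator ground state gives $E_1\le2$.

For $w=5$, this covers $I_0\le6.25$. Reference [1] quotes a transition at $I_0\approx1.65$ and mentions a rescaling of its couplings. That number cannot refer to the literal normalization (2).

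### C. Uniqueness of Crossings

The next result needs no relation between the trap and the Raman profile. It also holds inside a hard circular wall, with the hypotheses imposed only within the wall. It therefore covers the exact LG profile when the wall lies inside the radius of peak Raman coupling.

**Theorem 3.** *Let $\Omega=Iu(r)$ and $V=V_0(r)-\chi\Omega$, with $u$ nondecreasing and $\chi\ge0$ (a red light shift, or none). Let $I$ range over an interval on which the assumptions of Section II hold. For $0\le\tilde\ell<\ell\le n$,*

$$
\frac{d}{dI}\big(E_\ell-E_{\tilde\ell}\big)>0\quad\text{whenever}\quad E_\ell=E_{\tilde\ell}.
$$

*Hence the two levels cross at most once, and the ground-state $|\ell|$ never increases with $I$.*

*Proof.* Let $(a,b)$ and $(\tilde a,\tilde b)$ be the positive normalized ground states at a crossing. Write $t=b/a=\tan(\theta/2)$ and $\rho=a^2+b^2$, and likewise with tildes.

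All Wronskians below vanish at the origin, because the eigenfunctions are $C^1$ in the plane. They also vanish at a wall. Without a wall they are integrable in $r$, so they cannot stay away from zero at infinity.

*Step 1: $t$ and $\tilde t$ are nondecreasing and at most 1.* The Wronskian $T=r(ab'-ba')=ra^2t'$ obeys

$$
T'=\frac{ab}{r}B,\qquad B=4n\ell-r^2\Omega\,(1/t-t). \tag{15}
$$

Suppose $T<0$ on a maximal interval. Since $T$ vanishes at its left end, $B<0$ at some point inside, and there $1/t-t>0$. Both $r^2\Omega$ and $1/t-t$ grow through the rest of the interval. So $B$ stays negative and $T$ cannot return to zero, a contradiction. Thus $T\ge0$.

If $t>1$ somewhere, then $B>0$ from there on, and again $T$ cannot return to zero. The same argument applies to $\tilde t$.

*Step 2: a total Wronskian is negative.* Let $J_a=r(\tilde aa'-a\tilde a')$ and $J_b=r(\tilde bb'-b\tilde b')$. At equal energies,

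$$
\begin{aligned}
J_a'&=(j^2-\tilde j^2)\frac{a\tilde a}{r}-r\Omega a\tilde a\,(t-\tilde t),\\
J_b'&=(k^2-\tilde k^2)\frac{b\tilde b}{r}+r\Omega a\tilde a\,(t-\tilde t).
\end{aligned} \tag{16}
$$

Their sum $J=J_a+J_b$ satisfies

$$
J'=(\ell-\tilde\ell)\,\frac{a\tilde a}{r}\Big[(k+\tilde k)\,t\tilde t-(j+\tilde j)\Big].
$$

The bracket is nondecreasing by Step 1. It is not identically zero, since that would make $t$ constant, whereas $B\to4n\ell>0$ at the origin for constant $t$. As $J$ vanishes at both ends, $J<0$ in between.

*Step 3: $t\le\tilde t$.* Suppose $t>\tilde t$ on a maximal interval with left end $r_0$. On it, (16) gives $J_a'<0$ and $J_b'>0$. Define

$$
\Lambda=J_b-t\tilde t\,J_a=rb\tilde b\,\big[\ln(t/\tilde t)\big]' .
$$

Then $\Lambda(r_0)\ge0$, and so $(1+t\tilde t)J_a=J-\Lambda\le0$ at $r_0$. These statements also hold, as limits, if $r_0=0$.

It follows that $J_a$ is negative and decreasing on the interval, so $\Lambda$ is positive and increasing. The ratio $t/\tilde t$ then keeps growing, and the interval reaches the outer boundary. This contradicts the vanishing of $J_a$ there.

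Moreover $t\not\equiv\tilde t$, since otherwise $J_a'<0$ everywhere.

*Step 4: comparison of the densities.* In the polar variables,

$$
\frac{2J}{r\sqrt{\rho\tilde\rho}}=\Big(\ln\frac\rho{\tilde\rho}\Big)'\cos\frac{\tilde\theta-\theta}{2}+(\theta'+\tilde\theta')\sin\frac{\tilde\theta-\theta}{2}. \tag{17}
$$

The left side is negative and the last term is nonnegative, so $\rho/\tilde\rho$ is decreasing. Every nondecreasing function therefore has a mean in $\tilde\rho$ at least as large as its mean in $\rho$.

The function $u(\chi+\sin\tilde\theta)$ is nondecreasing, and $\theta\le\tilde\theta\le\pi/2$ with $\theta\not\equiv\tilde\theta$. The Hellmann-Feynman theorem then gives

$$
-\frac{dE_\ell}{dI}=\langle u(\chi+\sin\theta)\rangle_\rho<\langle u(\chi+\sin\tilde\theta)\rangle_\rho\le\langle u(\chi+\sin\tilde\theta)\rangle_{\tilde\rho}=-\frac{dE_{\tilde\ell}}{dI}.
$$

A continuously differentiable function with positive derivative at each of its zeros has at most one zero. ∎

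### D. Spin Textures

In a flat-band state, the local spin points along $(\sin\theta\cos N\phi,\ \sin\theta\sin N\phi,\ \cos\theta)$. For $\ell=0$ it lies in the plane.

For $\ell>0$, Eq. (7) gives $(r^{-2\ell}t)'\ge-fr^{-2\ell}$, so $t\to0$ at the origin. At large $r$, a value $t\le1-\epsilon$ would imply $t'\le-\epsilon f/2$ from then on and would drive $t$ through zero. Hence $t\to1$ at infinity.

The spin therefore covers a hemisphere $N$ times. Every flat-band state with $\ell\ne0$ is an exact half skyrmion in the sense of Ref. [1], with azimuthal winding $N$.

The magnetization is also exact. Equation (6) gives

$$
\big[r^2(a^2-b^2)\big]'=2r\big[(j+1)a^2-(k+1)b^2\big].
$$

Integrating shows that the two spin populations are in the ratio $(k+1):(j+1)$. Thus

$$
\langle\sigma_z\rangle_\ell=\frac{\ell}{n+1}, \tag{18}
$$

for every Raman profile in its matched trap. For windings $\pm1$, the three ground states have magnetizations $-\frac12$, $0$ and $\frac12$.

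## IV. WEAKLY INTERACTING BEC

Consider a gas in the matched trap, with contact interactions and a two-photon detuning $\delta\sigma_z/2$, both small compared with the gap. To first order in degenerate perturbation theory, they act through their projections onto the flat band.

By (18), the projected detuning is $\delta\hat L/(N+2)$, where $\hat L$ is the total QAM. This operator commutes with the interaction. At this order, for any atom number, the only dynamical effect of detuning is a rigid rotation of the cloud at angular velocity $\delta/(N+2)$. A many-body state of total QAM $L$ has total magnetization $L/(n+1)$.

The flat band also yields exact mean-field ground states. Let $g$ and $g_{\uparrow\downarrow}$ be the intraspecies and interspecies couplings. At $\delta=0$, the Gross-Pitaevskii energy is

$$
\mathcal E=\|Q\Psi\|^2+\frac{g+g_{\uparrow\downarrow}}4\int|\Psi|^4+\frac{g-g_{\uparrow\downarrow}}4\int\big(|\psi_\uparrow|^2-|\psi_\downarrow|^2\big)^2 . \tag{19}
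$$

On the line $g_{\uparrow\downarrow}=-g<0$, we have $\mathcal E\ge0$. Every $\mathcal T$-invariant zero mode has $\psi_\downarrow=\psi_\uparrow^*$ and so attains $\mathcal E=0$, however large $g$ is.

These modes form a real vector space of dimension $N+1$. For even $N$, requiring $\psi_\uparrow$ to vanish at $N/2$ chosen points imposes only $N$ real conditions. There is thus an exact ground state whose density vanishes at any $N/2$ prescribed positions.

## V. OUTLOOK AND CONCLUSION

We have shown that angular spin-orbit coupling admits an exactly flat lowest band of maximal degeneracy at finite intensity, including with LG beams of large but finite waist. The matched trap separates the two monotone orderings of the levels, which gives the exact transition (14) for every winding. For nondecreasing Raman profiles and a red or absent light shift, re-entrant transitions are impossible in any radial trap.

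Some questions remain open. Theorem 3 does not cover atoms that extend past the intensity maximum, so uniqueness of the crossing in model (2) over all intensities is not proved here. We have not classified the level order for nonmonotone $U$, where staircases can occur. Nor have we determined the phase diagram for repulsive interactions. Since the flat band has no dispersion, arbitrarily weak interactions select the ground state within it, which makes it a natural setting for correlated few-body states.
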